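\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\He}{\mathrm{He}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}

\title{Enumeration and Moments of $k$-Distant Noncrossing\\ Partitions and Matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A crossing of two arcs is $k$-distant if the arcs overlap in an interval of
length at least $k$. Let $P_k(n)$ and $M_k(n)$ be the numbers of set
partitions and of perfect matchings of $[n]$ with no such crossing. Their
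generating functions were known for $k\le 3$. We determine them for every
$k$, prove that they are algebraic, and find the asymptotics of their
coefficients. We also decide for which $k$ these numbers are the moments of a
positive measure, a question raised by Drake and Kim. This happens for $M_k$
exactly when $k\le2$, and for $P_k$ exactly when $k\le4$.
\end{abstract}

\section{Introduction and Statement of Main Results}

Drake and Kim \cite{DK} introduced a family of crossing statistics which takes
into account how far two arcs overlap. Forbidding these crossings gives, for
each $k$, a class of partitions and a class of matchings. The classes are the
noncrossing ones for $k=1$, and they exhaust all partitions and all matchings
as $k\to\infty$. Drake and Kim enumerated the matchings for $k\le3$ and the
partitions for $k\le2$, and Kim \cite{Kim} enumerated the partitions for
$k=3$. For $k\ge4$, as far as we know, only tables of initial values were
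available.

The counting sequences at $k=1$ and $k=\infty$ are moments of classical
orthogonal polynomials. For this reason Drake and Kim proposed to use the
intermediate sequences as moments too, and so to interpolate between the
Chebyshev polynomials and the Hermite or Charlier polynomials. For matchings
they found positive recurrence coefficients when $k=2$ and a negative one when
$k=3$. For partitions they conjectured positive recurrence coefficients when
$k=2$ and $k=3$. These conjectures were proved by Gessel and Kim \cite{GK} and
by Kim \cite{Kim}, respectively. No case with $k\ge4$ was decided.

Here we solve the enumeration problem and the moment problem for every $k$.
We build a partition one vertex at a time, and obtain a continued fraction from
the way in which a label changes along the resulting tree. For ordinary
crossings, constructions of this kind appear in \cite{Fl,KZ,PY}, and trees of
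diagrams with open arcs are used in \cite{BEMY}. The separate treatment of short
and long arcs is taken from the involution of Drake and Kim \cite[\S2]{DK}.
Theorem~\ref{T:enum} is proved in Section~2. Section~3 gives a closed form for
partitions with $k=4$, and the growth rate for large $k$. Section~4 contains the
proof of Theorem~\ref{T:mom}.

We now fix the notation. The \emph{arcs} of a partition of
$[n]=\{1,\dots,n\}$ are the pairs $(i,j)$, $i<j$, of consecutive elements of a
block. A \emph{matching} is a partition all of whose blocks have size two.
Throughout, $k\ge1$. Two arcs $(i_1,j_1)$ and $(i_2,j_2)$ form
\begin{itemize}
\item[-] a \emph{$k$-distant crossing} if $i_1<i_2<j_1<j_2$ and $j_1-i_2\ge k$;
\item[-] a \emph{$k$-distant nesting} if $i_1<i_2<j_2<j_1$ and $j_2-i_2\ge k$.
\end{itemize}
We write $cr_k(\pi)$ and $ne_k(\pi)$ for the numbers of these pairs in $\pi$.
Let $P_k(n)$ and $M_k(n)$ count the partitions and the matchings of $[n]$ with
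$cr_k=0$. Thus $M_k(n)=0$ for odd $n$.

The answer to the enumeration problem involves four explicit matrices
$U,H,K,D$ with nonnegative integer entries, indexed by the subsets of $[k]$.
They are given in Definition~\ref{D:mat}, in one version for partitions and
one for matchings.

\begin{theorem}\label{T:enum}
Let $k\ge1$.
\begin{enumerate}
\item[(a)] The series $\sum_nP_k(n)x^n$, respectively $\sum_nM_k(n)x^n$, is the
$(\emptyset,\emptyset)$ entry of the unique matrix of power series $Y$
satisfying
\begin{equation}\label{E:Y}
Y=I+x(H+K)Y+x^2\,UYDY .
\end{equation}
It is algebraic. For each fixed $m$, the generating function of the partitions,
or of the matchings, with $cr_k=m$ is algebraic as well.
\item[(b)] There are constants $c_k,c_k'>0$ such that, as $n\to\infty$,
\[
P_k(n)\sim c_k\,\gamma_k^{\,n}\,n^{-3/2},\qquad
M_k(2n)\sim c_k'\,\beta_k^{\,2n}\,n^{-3/2},
\]
where $\gamma_k$ and $\beta_k$ are the spectral radii of the two versions of
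$U+H+K+D$.
\end{enumerate}
\end{theorem}

A sequence $(\mu_n)_{n\ge0}$ is a \emph{moment sequence} if
$\mu_n=\int x^n\,d\mu$ for some positive measure $\mu$ on $\mathbb R$.

\begin{theorem}\label{T:mom}
Let $k\ge1$.
\begin{enumerate}
\item[(a)] $(M_k(n))_{n\ge0}$ is a moment sequence if and only if $k\le2$.
\item[(b)] $(P_k(n))_{n\ge0}$ is a moment sequence if and only if $k\le4$.
\end{enumerate}
\end{theorem}

The general case differs from the cases treated earlier in three respects.
\begin{enumerate}
\item For $k\le3$ the generating functions were found from decompositions
tailored to each $k$. We record the last $k$ vertices exactly and only count the
earlier open ones. This works uniformly in $k$, but the continued fraction has
matrix coefficients.
\item The measure for $P_4$ is the last one in the family, and its absolutely
continuous part lives on three intervals. We prove its existence from the
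generating function, without computing the recurrence coefficients.
\item The failure of positivity is proved by general arguments for all but
eight sequences. For each of these eight we give an explicit polynomial whose
square has a negative integral.
\end{enumerate}

\section{Proof of Theorem~\ref{T:enum}}

We treat partitions and matchings together. A \emph{trace} of length $n$ is what
remains of a partition, or of a matching, when the vertices larger than $n$ are
erased. It consists of the arcs inside $[n]$ and the set of \emph{open}
vertices, whose arcs end after $n$. The traces form a tree. A child is obtained
by adding the vertex $n+1$, which may \emph{close} one open vertex and may
itself be open. For partitions these two choices are independent. For matchings
the new vertex does exactly one of the two. The traces with no open vertex are
the partitions, or the matchings, of $[n]$.

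In a trace of length $n$, the \emph{age} of an open vertex $v$ is $n+1-v$. The
vertex is \emph{old} if its age is at least $k$. The \emph{label} of the trace is
$(S,h)$, where $S\subseteq[k]$ is the set of ages that are at most $k$, and the
\emph{height} $h$ is the number of ages larger than $k$. So there are $h+1$ old
vertices if $k\in S$, and $h$ otherwise.

\begin{definition}\label{D:mat}
A \emph{move} from $S\subseteq[k]$ is a pair $(c,\epsilon)$ with
$c\in\{0,\infty\}\cup(S\setminus\{k\})$ and $\epsilon\in\{0,1\}$. In the case of
matchings we require that $\epsilon=1$ if and only if $c=0$. The move leads to
\[
S'=\{a+1: a\in S\setminus\{c,k\}\}\cup
\begin{cases}\{1\}&\text{if }\epsilon=1,\\ \emptyset&\text{if }\epsilon=0.\end{cases}
\]
The $(S,S')$ entries of $U,H,K,D$ count the moves from $S$ to $S'$ of the
following four kinds.
\begin{center}
\begin{tabular}{c|cccc}
 & $U$ & $H$ & $K$ & $D$\\ \hline
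closing & $c\ne\infty$ & $c\ne\infty$ & $c=\infty$ & $c=\infty$\\
state & $k\in S$ & $k\notin S$ & $k\in S$ & $k\notin S$\\
change of height & $+1$ & $0$ & $0$ & $-1$
\end{tabular}
\end{center}
\end{definition}

Here $c=0$ means that nothing is closed, $c=\infty$ means that an old vertex is
closed, and any other $c$ is the age of the vertex that is closed. The new
vertex is open when $\epsilon=1$. Put $[h]_{q,p}=\sum_{r=1}^hq^{r-1}p^{h-r}$.

\begin{lemma}\label{L:cf}
The series $\sum_\pi q^{cr_k(\pi)}p^{ne_k(\pi)}x^{n}$, summed over all $n$ and
all partitions (matchings) $\pi$ of $[n]$, is the $(\emptyset,\emptyset)$ entry of
the matrix continued fraction $J_0$ defined by
\begin{equation}\label{E:cf}
J_h=\Bigl(I-x\bigl(H+[h+1]_{q,p}K\bigr)-x^2[h+1]_{q,p}\,UJ_{h+1}D\Bigr)^{-1},
\qquad h\ge0 .
\end{equation}
\end{lemma}

\begin{proof}
Charge a $k$-distant crossing to its left arc, and a $k$-distant nesting to its
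inner arc. An arc of length less than $k$ receives no charge. Suppose that the
vertex $j$ closes $i$, where $i$ is the $r$-th largest of $g$ old vertices. The
other old vertices are closed after $j$. The $r-1$ larger ones give the
crossings charged to $(i,j)$, and the $g-r$ smaller ones give the nestings.

The new label does not depend on $r$. Hence a move with $c=\infty$ has total
weight $[g]_{q,p}$, and every other move has weight $1$. We have $g=h+1$ both for
a $K$-move at height $h$ and for a $D$-move from height $h+1$. So the row vectors
$Z_n(h)$ of total weights of the traces of length $n$ and height $h$ satisfy
\begin{equation}\label{E:rec}
Z_{n+1}(h)=Z_n(h-1)U+Z_n(h)\bigl(H+[h+1]_{q,p}K\bigr)+[h+1]_{q,p}Z_n(h+1)D,
\end{equation}
with $Z_n(-1)=0$. Let $J_h$ count the weighted sequences of moves that start and
end at height $h$ and never go below it. Cutting a nonempty sequence at its
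first return to height $h$ gives
\begin{equation}\label{E:J}
J_h=I+x\bigl(H+[h+1]_{q,p}K\bigr)J_h+x^2[h+1]_{q,p}\,UJ_{h+1}DJ_h ,
\end{equation}
which is \eqref{E:cf}.
\end{proof}

For $q=0$ and $p=1$ all moves have weight $1$, and an old vertex that is closed is
always the largest one. We call a sequence of moves a \emph{walk}. A walk is an
\emph{excursion} if it ends at its initial height and never goes below it.
Then $Y(S,T)$ counts the excursions from $S$ to $T$. To \emph{add a pair} means
to open a vertex and close it with the next vertex.

\begin{lemma}\label{L:conn}
\begin{enumerate}
\item[(a)] For every $S\subseteq[k]$ there are excursions from $S$ to $\emptyset$
and from $\emptyset$ to $S$.
\item[(b)] There is a walk from $(\emptyset,h)$ to $(\emptyset,h+1)$ that stays at
height at least $h$, and a move from $(\emptyset,h+1)$ to $(\emptyset,h)$.
\item[(c)] The coefficient of $x^n$ in $Y(S,T)$ is positive for all large $n$ in
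the case of partitions, and for all large $n$ of one parity in the case of
matchings.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) To go from $S$ to $\emptyset$, close the vertices recorded in $S$, starting with
the youngest. To go from $\emptyset$ to $S$, first open $k-|S|$ vertices and then
add $k$ more. Those of the last $k$ whose final age lies in $S$ are left open.
Each of the others closes the youngest remaining vertex of the first group.

(b) To go up, open a vertex and add $k$ pairs. To go down, use the move
$(\infty,0)$.

(c) By (a), some excursion from $S$ to $T$ passes through $\emptyset$. At that point
we may add any number of pairs, and for partitions any number of singletons.
\end{proof}

\begin{lemma}\label{L:rate}
The radius of convergence of $Y(\emptyset,\emptyset)$ is the reciprocal of the
spectral radius of $A=U+H+K+D$.
\end{lemma}

\begin{proof}
Let $W_n=\sum_TA^n(\emptyset,T)$ be the number of all walks of length $n$ from
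$\emptyset$, with no condition on the height. By Lemma~\ref{L:conn}(a) the matrix
$A$ is irreducible, so $W_n^{1/n}$ tends to its spectral radius. The number of
excursions from $\emptyset$ of length $n$ is at most $W_n$. This gives one
inequality.

For the other, encode a walk by a \emph{configuration} on $[n]$. It consists of the
arcs of length less than $k$ created by the walk, a left mark on every other
vertex with $\epsilon=1$, and a right mark on every vertex with $c=\infty$. For
partitions, the arcs have distinct left ends and distinct right ends. Any vertex
that is not a left end may have a left mark, and any vertex that is not a right
end may have a right mark. For matchings, the arcs are disjoint and each remaining
vertex has exactly one mark. Every such configuration comes from exactly one
walk.

The \emph{excess} of a configuration is the number of left marks minus the number
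of right marks. Reflecting $[n]$ and exchanging the two marks negates the excess.
So for some $e$, each of the excesses $e$ and $-e$ occurs at least $W_n/(2n+1)$
times. Adding $k$ pairs to a configuration of excess $\pm e$ gives a walk of length
$n+2k$ from $\emptyset$ to $\emptyset$ that changes the height by $\pm e$.

Concatenate $2m$ such walks with alternating signs. The height stays within
$2n+2k$ of its initial value and returns to it. By Lemma~\ref{L:conn}(b), a prefix
and a suffix whose lengths do not depend on $m$ turn the result into an excursion.
Letting $m\to\infty$, we see that the exponential growth rate of the excursions
is at least $(W_n/(2n+1))^{1/(n+2k)}$. Now let $n\to\infty$.
\end{proof}

We use two standard facts about a system $y=y_0+x\Phi(x,y)$, where $y_0$ is a
vector of integers and $\Phi$ is a vector of polynomials with integer
coefficients. First, the system has a unique power series solution, whose
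components are algebraic \cite[\S6.6]{St}. The second fact is the
Drmota--Lalley--Woods theorem \cite[Theorem~2.33]{Dr},
\cite[Theorem~VII.6]{FS}. Suppose that all the coefficients are nonnegative, the
system is nonlinear, its dependency graph is strongly connected, and no
component of the solution is a polynomial. Then all components have the same
radius of convergence $\rho$, and they are finite at $\rho$. The Jacobian matrix
of $x\Phi$ with respect to $y$ has spectral radius $1$ at $(\rho,y(\rho))$. Near
$\rho$ each component has the form $g(x)-h(x)\sqrt{1-x/\rho}$, with $g,h$ analytic
and $h(\rho)>0$.

\begin{proof}[\textbf{Proof of Theorem~\ref{T:enum}}]
(a) For $q=0$ and $p=1$ the equation \eqref{E:J} does not depend on $h$, and it
becomes \eqref{E:Y}. More generally, put $p=1$ and work modulo $q^{m+1}$. Then
$[h+1]_{q,1}$ is constant for $h\ge m$, so $J_{m+1}\equiv J_m$. The coefficients of
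$q^0,\dots,q^m$ in $J_0,\dots,J_m$ therefore satisfy a finite system of the above
form, and they are algebraic.

(b) The row $T$ of $D$ vanishes if $k\in T$. So the equations of \eqref{E:Y} for
the unknowns $Y(S,T)$ with $k\notin T$ form a closed system, which is nonlinear.
We show that it is strongly connected.

Apply the decomposition behind \eqref{E:Y} repeatedly to an excursion. The pieces
that arise are the segments that start at some time and continue for as long as
the height does not drop below its value at that time. Let $(S,T)$ and $(S',T')$
be given, with $k\notin T\cup T'$. By Lemma~\ref{L:conn} there is an excursion
that goes from $(S,0)$ to $(S',1)$, continues with an excursion to $(T',1)$, makes a
$D$-move, and ends at $(T,0)$. One of its pieces is counted by $Y(S',T')$. Hence
$Y(S,T)$ depends on $Y(S',T')$ through a chain of equations, and the
Drmota--Lalley--Woods theorem applies.

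Let $|x_0|=\rho$ and $x_0\neq\rho$. For matchings assume also that $x_0\ne-\rho$.
Lemma~\ref{L:conn}(c) gives $|Y(S,T)(x_0)|<Y(S,T)(\rho)$ for all $S,T$. So the
entries of the Jacobian at $x_0$ are bounded in modulus by those at $\rho$, with at
least one strict inequality. The Jacobian at $\rho$ is irreducible, so the one at
$x_0$ has spectral radius less than $1$. By the implicit function theorem, the
solution is analytic at $x_0$.

Thus $Y(\emptyset,\emptyset)$ has the single dominant singularity $\rho$ for
partitions. For matchings it is even, with dominant singularities $\pm\rho$. The
estimates follow by singularity analysis \cite[Chapter~VI]{FS}, and
Lemma~\ref{L:rate} identifies $1/\rho$.
\end{proof}

\section{Applications and Examples}

\begin{example}
Take partitions with $k=1$, and order the states as $\emptyset,\{1\}$. Then
\[
H=D=\begin{pmatrix}1&1\\0&0\end{pmatrix},\qquad
U=K=\begin{pmatrix}0&0\\1&1\end{pmatrix}.
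\]
So $\gamma_1=4$, the growth rate of the Catalan numbers.
\end{example}

For partitions with $k=4$ the system can be solved with one square root. Put
\[
\Delta(t)=(t^3-2t^2+1)(t^3-6t^2-4t+1),
\]
and take the branch of $\sqrt\Delta$ that is asymptotic to $t^3$ at infinity.

\begin{proposition}\label{P:four}
We have
\begin{equation}\label{E:P4}
\sum_{n\ge0}P_4(n)t^{-n}
=\frac{2t^6-14t^5+41t^4-48t^3+6t^2+19t-6-t\sqrt{\Delta}}
{2(t-1)(t^5-7t^4+19t^3-18t^2-3t+9)} .
\end{equation}
Equivalently,
\begin{equation}\label{E:P4cf}
\sum_{n\ge0}\frac{P_4(n)}{t^{n+1}}=\frac1{3t}+\frac{4}{6t-9-9/\Psi(t)},
\qquad
\Psi(t)=\frac{4t^3-13t^2+7t+8+2\sqrt\Delta}{3t^2-3t-2}.
\end{equation}
\end{proposition}

\begin{proof}
Take $q=0$ and $p=1$. Consider the traces of length $n\ge1$ that have $h$ old
vertices and in which $n$ is not open. Let $a_h,b_h,c_h,e_h$ count those whose open
vertices among $n-1$ and $n-2$ form the set $\emptyset$, $\{n-1\}$, $\{n-2\}$,
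$\{n-1,n-2\}$, respectively. The same numbers count the traces in which $n$ is
open. Denote the numbers for length $n+1$ by primes. Listing the vertices that
$n+1$ can close, we get
\begin{align*}
b_h'&=a_h+a_{h+1}+b_h+c_h+\chi_h(c_{h-1}+c_h+e_{h-1}),&
a_h'&=b_h'+a_h+\chi_hc_{h-1},\\
e_h'&=b_h+b_{h+1}+e_h+\chi_h(e_{h-1}+e_h),&
c_h'&=e_h'+b_h+\chi_he_{h-1},
\end{align*}
where $\chi_0=0$ and $\chi_h=1$ for $h\geq1$. For $n=1$ the only nonzero number is
$a_0=1$.

Let $\cA=\sum_{n\ge1}\sum_ha_ht^{-n}z^h$, and define $\cB,\cC,\cE$ in the same way.
Write $\cA_0,\cB_0,\cC_0,\cE_0$ for their values at $z=0$. The series we want is
$1+\cA_0$. The recurrences become
\begin{align}
(t-1)\cA&=1+t\cB+z\cC,\qquad\qquad t\,\cC=\cB+(t+z)\cE,\label{E:s1}\\
(t-1)\cB&=(1+z^{-1})\cA+(2+z)\cC+z\cE-z^{-1}\cA_0-\cC_0,\label{E:s2}\\
(t-2-z)\cE&=(1+z^{-1})\cB-z^{-1}\cB_0-\cE_0.\label{E:s3}
\end{align}
Put $\tau=t^3-4t^2-2t+1$ and $\sigma=t(t+1)$, so that $\Delta=\tau^2-4\sigma^2$.
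Eliminating $\cA$, $\cC$ and $\cE$ gives
\begin{multline}\label{E:ker}
(t-1)\bigl(\tau z-\sigma(1+z^2)\bigr)\cB
=t(t-2-z)\bigl(1+z-(t-1)(\cA_0+z\cC_0)\bigr)\\
-\bigl(tz^2+(2t^2+t-1)z+t(2t-1)\bigr)(\cB_0+z\cE_0).
\end{multline}
At $z=0$ the equations \eqref{E:s1} give $(t-1)\cA_0=1+t\cB_0$ and
$t\,\cC_0=\cB_0+t\cE_0$, and \eqref{E:s3} gives $[z]\cB=(t-1)\cE_0-\cB_0$. Insert
these relations into the coefficient of $z$ in \eqref{E:ker}. After division by
$t(t-2)$ we obtain
\[
t^2\cE_0=t(t-2)\cB_0-1 .
\]
So all four boundary series are expressed through $\cB_0$.

Let $y=(\tau+\sqrt\Delta)/2$ and $z_0=\sigma/y=t^{-1}+\cdots$. Then
$\sigma z_0^2=\tau z_0-\sigma$. We may put $z=z_0$ in \eqref{E:ker}, because each
coefficient of $\cB$ in $t^{-1}$ is a polynomial in $z$. The left side vanishes,
and we find
\[
t\cB_0=\frac{z_0\bigl(tz_0^2-(t^3-t^2-2t+1)z_0+t(t^3-t^2-t+1)\bigr)}
{t(t-2)z_0^3+(t^3-4t+2)z_0^2+t(t^3-t^2+t-1)z_0+t^2(t^2-1)} .
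\]
Reducing by the quadratic equation for $z_0$ yields
\[
1+\cA_0=\frac{t(1+\cB_0)}{t-1}
=\frac{(t^3-3t^2-t+1)\,y-(t^4+5t^2+t-1)}{(t^3-4t^2+t+3)\,y-(t^4-t^3+4t^2-3t-3)} .
\]
Rationalizing the denominator gives \eqref{E:P4}. Rationalizing the right side of
\eqref{E:P4cf} gives the same expression divided by $t$.
\end{proof}

The expansion of \eqref{E:P4} begins $1,1,2,5,15,52,203,872,4037,19796$, in
agreement with \cite[Table~2]{DK}. The growth rate $\gamma_4=6.58\ldots$ is the
largest zero of $t^3-6t^2-4t+1$.

We next describe the growth rate for large $k$. Let $G$ be a $d$-regular bipartite
graph with $n$ vertices on each side, and let $m_j(G)$ be the number of its sets of
$j$ disjoint edges. Csikv\'ari \cite{Cs} proved that, with $s=j/n$,
\begin{equation}\label{E:cs}
m_j(G)\ge\binom nj^2\Bigl(1-\frac sd\Bigr)^{n(d-s)}(ds)^{ns}.
\end{equation}
Davies, Jenssen, Perkins and Roberts \cite{DJPR} proved that, for $\lambda>0$,
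\begin{equation}\label{E:dj}
\Bigl(\sum_jm_j(G)\lambda^j\Bigr)^{1/n}\le
\Bigl(\sum_jm_j(K_{d,d})\lambda^j\Bigr)^{1/d}.
\end{equation}

\begin{corollary}
As $k\to\infty$, we have $\gamma_k=(k+4\sqrt k)/e+O(\log k)$.
\end{corollary}

\begin{proof}
Let $d=k-1$. Join $i\in[n]$ to $j$ in a second copy of $[n]$ whenever
$1\le j-i\le d$, and call this graph $G_n$. Counting the configurations in the
proof of Lemma~\ref{L:rate} gives $W_n=\sum_jm_j(G_n)4^{n-j}$. If we take $j-i$
modulo $n$, we add $\binom{d+1}2$ edges and make the graph $d$-regular. This
changes the sum by a factor that is bounded independently of $n$.

By \eqref{E:dj} with $\lambda=1/4$,
\[
\gamma_k^{\,d}\le\sum_i\binom di^2(d-i)!\,4^i\le d!\sum_i\frac{(4d)^i}{(i!)^2}
\le d!\,e^{4\sqrt d}.
\]
For a lower bound use \eqref{E:cs} with $s\to1-\varepsilon$, where
$\varepsilon=2/\sqrt d$. This gives
\[
\log\gamma_k\ge\log d-1+\varepsilon\Bigl(2+\log\frac4{d\varepsilon^2}\Bigr)+O(1/d)
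=\log d-1+\frac4{\sqrt d}+O(1/d).
\]
Hence $\log\gamma_k=\log d-1+4/\sqrt d+O(d^{-1}\log d)$.
\end{proof}

\section{Moment Sequences}

In this section we prove Theorem~\ref{T:mom}. We begin with the new positive case.

\begin{proposition}\label{P:pos}
$(P_4(n))_{n\ge0}$ is a moment sequence.
\end{proposition}

\begin{proof}
The polynomial $\Delta$ has six simple real zeros $t_1<\dots<t_6$, approximately
\[
-0.78,\quad -0.62,\quad 0.19,\quad 1,\quad 1.62,\quad 6.58 .
\]
The polynomial $\omega(t)=3t^2-3t-2$ has one zero $s_1\approx-0.46$ in $(t_2,t_3)$
and one zero $s_2\approx1.46$ in $(t_4,t_5)$. So the function $\Psi$ of
\eqref{E:P4cf} is analytic off the real line. At a real point $s$ with exactly $m$
zeros of $\Delta$ to its right, the boundary value of $\sqrt\Delta$ from above is
$i^m|\Delta(s)|^{1/2}$.

On $(t_1,t_2)$, $(t_3,t_4)$ and $(t_5,t_6)$ the signs of $\operatorname{Im}\sqrt\Delta$
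are $+,-,+$, and so are the signs of $\omega$. Hence
$\operatorname{Im}\Psi(s+i0)>0$ on these intervals. Elsewhere on the real line
$\Psi$ is real, apart from possible poles at $s_1$ and $s_2$. The identity
\[
(4t^3-13t^2+7t+8)^2-4\Delta=\omega(t)\,(4t^4-20t^3+47t^2-19t-30)
\]
shows that the residue of $\Psi$ at $s_j$ is either $0$ or
$4\sqrt{\Delta(s_j)}/\omega'(s_j)$. We have $\sqrt\Delta>0>\omega'$ at $s_1$, and
$\sqrt\Delta<0<\omega'$ at $s_2$. So both residues are at most $0$.

Since $\Psi(t)=2t-5+O(1/t)$, Cauchy's formula gives
\[
\Psi(t)=2t-5+\int\frac{d\nu(s)}{s-t}
\]
with a positive measure $\nu$. Thus $\operatorname{Im}\Psi>0$ in the upper half-plane,
and the same is true of $6t-9-9/\Psi$. The right side of \eqref{E:P4cf} is
therefore analytic in the upper half-plane and has negative imaginary part there.
It is also analytic at infinity, with real coefficients, and asymptotic to $1/t$.
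By Nevanlinna's theorem \cite[Chapter~3]{Ak} it equals $\int d\mu(s)/(t-s)$ for a
compactly supported probability measure $\mu$. The moments of $\mu$ are the numbers
$P_4(n)$.
\end{proof}

For the negative cases, let $L$ be the linear functional with $L(x^n)=M_k(n)$ or
$L(x^n)=P_k(n)$. It suffices to find a real polynomial $f$ with $L(f^2)<0$.

Let $B_n$ be the Bell numbers, and put $(-1)!!=1$. Define
\[
\delta^M_k(n)=(n-1)!!-M_k(n)\quad(n\text{ even}),\qquad
\delta^P_k(n)=B_n-P_k(n),
\]
and $\delta^M_k(n)=0$ for odd $n$. These numbers count the objects that have a
$k$-distant crossing, so they vanish for $n<k+3$. The monic Hermite and Charlier
polynomials are defined by $\He_0=C_0=1$ and
\[
\He_{j+1}=x\He_j-j\He_{j-1},\qquad C_{j+1}=(x-j-1)C_j-jC_{j-1}.
\]
They are orthogonal for the standard normal law and for the Poisson law of mean
$1$. The moments of these laws count all matchings and all partitions. In both
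families the polynomial of degree $j$ has squared norm $j!$. Hence, for
$f=\sum_ja_j\He_j$ in the case of matchings and $f=\sum_ja_jC_j$ in the case of
partitions,
\begin{equation}\label{E:L}
L(f^2)=\sum_ja_j^2\,j!-\sum_{n\ge k+3}\delta_k(n)\,[x^n]f^2 .
\end{equation}
We shall also use
\[
\He_j=x^j-\tbinom j2x^{j-2}+\cdots,\qquad C_j=x^j-\tbinom{j+1}2x^{j-1}+\cdots.
\]

\begin{lemma}\label{L:def}
In the statements about $\delta^M_k$, let $n$ be even.
\begin{enumerate}
\item[(a)] If $n=k+3$, then $\delta^M_k(n)=(n-5)!!$ and $\delta^P_k(n)=B_{n-4}$.
\item[(b)] If $n=k+4\ge6$, then $\delta^M_k(n)=5(n-5)!!-(n-7)!!$ and
$\delta^P_k(n)\ge5B_{n-4}-B_{n-6}$.
\item[(c)] If $n=k+5\ge8$, then $\delta^M_k(n)=15(n-5)!!-11(n-7)!!$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $n=k+3+e\ge2e+4$, and write $\langle i,b\rangle$ for the arc $(i,n+1-b)$. The
arcs $\langle i_1,b_1\rangle$ and $\langle i_2,b_2\rangle$ with $i_1<i_2$ form a
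$k$-distant crossing if and only if
\[
b_2<b_1\quad\text{and}\quad i_2+b_1\le e+4 .
\]
This list of pairs does not depend on $n$, and it has $\binom{e+4}4$ members. All
their left ends are among the first $e+2$ vertices. All their right ends are among
the last $e+2$ vertices, which are disjoint from the first $e+2$.

(a) The only pair is $(1,n-1)$, $(2,n)$. If a partition has these arcs, then both
are blocks. The other $n-4$ vertices are unrestricted.

(b) The five pairs are
\[
\langle1,2\rangle\langle2,1\rangle,\quad
\langle1,3\rangle\langle2,1\rangle,\quad
\langle1,2\rangle\langle3,1\rangle,\quad
\langle1,3\rangle\langle2,2\rangle,\quad
\langle2,2\rangle\langle3,1\rangle .
\]
Only the last two can occur together, and they then use three arcs. This gives the
formula for matchings. For the inequality, count only the partitions in which the
two arcs of some pair are blocks.

(c) A set of $r$ disjoint arcs lies in $(n-2r-1)!!$ matchings. By
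inclusion--exclusion over the $15$ pairs,
\[
\delta^M_k(n)=15(n-5)!!+u\,(n-7)!!+v\,(n-9)!!
\]
with $u$ and $v$ independent of $n$. The values $M_3(8)=71$ and $M_5(10)=753$ from
\cite[Table~1]{DK} give $45+u+v=34$ and $225+3u+v=192$. So $u=-11$ and $v=0$.
\end{proof}

\begin{lemma}\label{L:gen}
The sequence $M_k$ is not a moment sequence for odd $k\ge5$ or for even $k\ge12$.
The sequence $P_k$ is not a moment sequence for odd $k\ge7$ or for even $k\ge10$.
\end{lemma}

\begin{proof}
In each case we combine \eqref{E:L} with Lemma~\ref{L:def}.

\emph{Matchings, $k$ odd, $k\ge21$.} Let $j=(k+3)/2\ge12$. Then
$L(\He_j^2)=j!-(2j-5)!!$. This is negative for $j=12$, since
$12!=479001600$ and $19!!=654729075$. It stays negative because $2j-3\ge j+1$.

\emph{Matchings, $k$ odd, $5\le k\le19$.} Let $j=(k+5)/2$, so that $5\le j\le12$. Then
\[
L(\He_j^2)=j!-\delta^M_k(2j)+j(j-1)\delta^M_k(2j-2)=j!-(31j-j^2-86)(2j-7)!! .
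\]
This equals $-12$ for $j=5$ and $-240$ for $j=6$. For $6\le j\le12$ both
$31j-j^2-86$ and $(2j-7)!!/j!$ are nondecreasing, so it stays negative.

\emph{Matchings, $k$ even, $k\ge12$.} Let $j=(k+4)/2\ge8$. Then
$L(\He_j^2)=j!-(10j-26)(2j-7)!!$. This equals $-10710$ for $j=8$, and it stays
negative in the same way.

For partitions we use the inequality $B_{m+2}\ge(m+1)B_m$. It holds because the
right side counts the partitions of $[m+2]$ in which $m+2$ lies in a block of size
two.

\emph{Partitions, $k$ odd, $k\ge7$.} Let $j=(k+3)/2\ge5$. Then
$L(C_j^2)=j!-B_{2j-4}$. This equals $120-203$ for $j=5$, and it stays negative
because $2j-3\ge j+1$.

\emph{Partitions, $k$ even, $k\ge10$.} Let $j=(k+4)/2\ge7$ and
$f=C_j+\binom{j+1}2C_{j-1}$. Then $f^2$ has no term $x^{2j-1}$, so
\[
L(f^2)=R_j-\delta^P_k(2j),\qquad R_j=j!\,\bigl(1+\tfrac14j(j+1)^2\bigr).
\]
For $j=7$ we have $R_7=569520<575735=5B_{10}-B_8$. For $j\ge8$ it suffices to show
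that $R_j<4B_{2j-4}$. This holds for $j=8$, where $R_8=6572160$ and
$B_{12}=4213597$. It follows by induction for larger $j$, because
$R_{j+1}/R_j\le(j+2)^2/j\le2j-3$ when $j\ge8$.
\end{proof}

Eight sequences remain. The tables below list, for each of them, the numbers
$\delta_k(n)$ with $k+3\le n\le2\deg f$, a polynomial $f$, and the value of
\eqref{E:L}. For matchings only even $n$ are listed. Every $\delta_k(n)$ is
determined by the recurrence \eqref{E:rec} with $q=0$ and $p=1$. All but four of them
can also be read from \cite[Tables~1 and~2]{DK}. The four exceptions correspond to
\begin{align*}
P_6(13)&=24515023,& P_6(14)&=156995534,\\
P_8(13)&=27170562,& P_8(14)&=183842695 .
\end{align*}

\begin{center}
\begin{tabular}{c|l|l|r}
\multicolumn{4}{c}{matchings}\\ \hline
$k$ & $\delta^M_k(n)$ & $f$ & $L(f^2)$\\ \hline
3 & $1,\ 34,\ 558,\ 8185$ & $\He_6-6\He_4+6\He_2+1$ & $-272$\\
4 & $14,\ 364,\ 6489,\ 107946$ & $\He_7$ & $-2652$\\
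6 & $72,\ 2854$ & $\He_6+3\He_4$ & $-190$\\
8 & $510,\ 27288$ & $\He_7$ & $-828$\\
10 & $4620,\ 311550$ & $\He_8$ & $-12510$
\end{tabular}

\bigskip

\begin{tabular}{c|l|l|r}
\multicolumn{4}{c}{partitions}\\ \hline
$k$ & $\delta^P_k(n)$ & $f$ & $L(f^2)$\\ \hline
5 & $15,\ 345,\ 5025$ & $C_5$ & $-180$\\
6 & $52,\ 1312,\ 20872,\ 270303,$ & $C_7-40C_5+27C_4$ & $-26594$\\
  & $3129414,\ 33903788$ & $\quad{}-76C_3+26C_2$ & \\
8 & $877,\ 25759,\ 473875,\ 7056627$ & $C_7+8C_6-41C_5+36C_4$ & $-258003$
\end{tabular}
\end{center}

For the three rows of the second table, the polynomials $f^2$ begin
\begin{align*}
&x^{10}-30x^9+375x^8-\cdots,\\
&x^{14}-56x^{13}+1306x^{12}-16512x^{11}+122875x^{10}-537860x^9+\cdots,\\
&x^{14}-40x^{13}+584x^{12}-2968x^{11}+\cdots,
\end{align*}
and the sums $\sum_j a_j^2\,j!$ are $120$, $250544$ and $283944$.

\begin{proof}[\textbf{Proof of Theorem~\ref{T:mom}}]
Lemma~\ref{L:gen} and the two tables show that $M_k$ for $k\ge3$, and $P_k$ for
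$k\ge5$, are not moment sequences. The case of $M_3$ was already observed in
\cite{DK}.

Conversely, by Favard's theorem a sequence is a moment sequence if its generating
function has a Jacobi continued fraction with real coefficients whose partial
numerators $\lambda_n$ are all positive. For $M_1$ and $P_1$ we have $\lambda_n=1$,
and for $M_2$ the $\lambda_n$ alternate between $1$ and $2$ \cite[\S6]{DK}. For $P_2$
we have $\lambda_1=1$ and $\lambda_n=1+F_{2n-3}^{-2}$ for $n\ge2$, where $F_m$ are the
Fibonacci numbers \cite{GK}. For $P_3$ we have $\lambda_1=1$ and $\lambda_n=2$ for
$n\ge2$ \cite{Kim}. The last case, $P_4$, is Proposition~\ref{P:pos}.
\end{proof}

\end{document}
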